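\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\bg}{\mathbf g}
\newcommand{\bq}{\mathbf q}
\newcommand{\MAJ}{\operatorname{MAJ}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\fiPCSP}{\operatorname{fiPCSP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Simple Proofs for Robust Satisfiability of Promise CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A robust algorithm for a promise constraint satisfaction problem (PCSP) takes an instance whose strong constraints are almost satisfiable and satisfies almost all of the weak constraints. Brakensiek, Guruswami and Sandeep proved that a Boolean PCSP has such an algorithm if it admits all Majority or all Alternating Threshold polymorphisms. They also proved a converse, under the Unique Games Conjecture, for a single pair of symmetric predicates.

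We give short proofs of both directions. One rounding rule and one Gaussian inequality handle both families of polymorphisms. The loss is $O(\sqrt\eps)$ for Majority and $O(1/\log(1/\eps))$ for Alternating Threshold. The second bound removes a $\log\log(1/\eps)$ factor and matches the known hardness. For the converse, we obtain all the required SDP integrality gaps from one lemma about walks on the hypercube. Its only external ingredient is Ramsey's theorem.
\end{abstract}

\section{Introduction}

Many satisfiability algorithms break down when a small fraction of the constraints is corrupted. Zwick~\cite{Zwick} showed that 2-SAT and Horn-SAT nevertheless have \emph{robust} algorithms: on a $(1-\eps)$-satisfiable instance they violate a fraction $f(\eps)$ of the constraints, where the \emph{loss} $f(\eps)$ tends to $0$ with $\eps$. Charikar, Makarychev and Makarychev~\cite{CMM} reduced the loss for 2-SAT to $O(\sqrt\eps)$, and Barto and Kozik~\cite{BK} found robust algorithms for all CSPs of bounded width.

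Brakensiek, Guruswami and Sandeep~\cite{BGS} (BGS below) took the subject to promise CSPs. Here the promise refers to strong predicates, such as 1-in-3-SAT, while the output is judged by weaker ones, such as NAE-3-SAT. Their main result has two halves. The Majority ($\MAJ$) and Alternating Threshold ($\AT$) polymorphisms, studied for exact satisfiability in~\cite{BG}, each give a robust algorithm. For a symmetric pair of predicates, nothing else does. The known proofs treat $\MAJ$ and $\AT$ by separate reductions and analyses, and the hardness proof passes through five families of templates and sphere Ramsey theory.

\begin{question}
Can each half of the BGS theorem be derived from a single elementary lemma?
\end{question}

\subsection{Our results: Robust algorithms and hardness}

We answer this question affirmatively. Throughout, $\fiPCSP(\Gamma)$ is the promise problem for the template $\Gamma$ in which negated variables and constants are allowed.

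\smallskip\noindent\textbf{Robust algorithms.}
The following is Theorem~1.3 of~\cite{BGS} with sharper bounds. The losses there are $\tilde O(\eps^{1/3})$ and $O(\log\log(1/\eps)/\log(1/\eps))$.

\begin{theorem}\label{thm:alg}
Let $\Gamma$ be a Boolean promise template with $\MAJ\subseteq\Pol(\Gamma)$ or $\AT\subseteq\Pol(\Gamma)$. There is a randomized polynomial time algorithm that takes $\eps\in(0,\frac12]$ and an instance of $\fiPCSP(\Gamma)$ in which a $1-\eps$ fraction of the constraints can be strongly satisfied. It outputs an assignment that weakly satisfies, in expectation,
\begin{enumerate}
\item a $1-O_\Gamma(\sqrt\eps)$ fraction of the constraints, if $\MAJ\subseteq\Pol(\Gamma)$;
\item a $1-O_\Gamma(1/\log(1/\eps))$ fraction of the constraints, if $\AT\subseteq\Pol(\Gamma)$.
\end{enumerate}
\end{theorem}

The algorithms of BGS are also randomized, with guarantees in expectation. Keeping the best of several runs gives the same bounds with high probability. Under the Unique Games Conjecture (UGC)~\cite{Khot}, the first rate is optimal for 2-SAT~\cite{KKMO,MOO}, and the second is optimal for 1-in-3-SAT versus NAE-3-SAT~\cite{BCGPZ}.\footnote{A proof of the UGC has been announced in~\cite{UGT}. We keep the conjecture as a hypothesis and do not use that preprint.}

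The rate in part~1 was first obtained by Brakensiek, Ciardo, Guruswami, Potechin and \v Zivn\'y~\cite{BCGPZ}. Their analysis has three cases, the last of which needs a fine partition of the failure event. Benedetto Proen\c ca, Encz and Mastrolilli~\cite{PEM} give a conditioning argument, with the optimal dependence on arity, for Majority-closed linear inequalities. It decomposes each constraint into unary and binary ones, which is not possible for general promise templates. For part~2, the only earlier algorithm we know is that of BGS, and the optimal rate appears to be new. We prove both parts together, without gadget reductions, a description of all the outputs of $\AT$, or a separate analysis of constants.

\smallskip\noindent\textbf{Hardness results.}
The converse is Theorem~1.4 of~\cite{BGS}.

\begin{theorem}\label{thm:hard}
Let $P\subseteq Q$ be symmetric Boolean predicates with $\MAJ\not\subseteq\Pol(P,Q)$ and $\AT\not\subseteq\Pol(P,Q)$. Then $\fiPCSP(P,Q)$ has a finite instance on which the basic SDP is feasible but no assignment weakly satisfies all the constraints. Hence, assuming the UGC and $\mathrm P\ne\mathrm{NP}$, it has no polynomial time robust algorithm.
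\end{theorem}

As in~\cite{BGS}, the last sentence follows from Raghavendra's general theorem~\cite{Rag}, and the task is to construct the instance. For this BGS use a reduction to five families of templates, the sphere Ramsey theorem of Matou\v sek and R\"odl~\cite{MR}, an inductive construction of regular simplices, a connectivity theorem for vector configurations, and compactness. Guruswami and Li~\cite{GL} recently obtained gaps for predicates, not necessarily symmetric, that support certain nonsingular configurations. Their tool is a reverse hypercontractive inequality on the sphere. Our Lemma~\ref{lem:walk} covers singular and nonsingular configurations alike and needs none of these tools.

The paper~\cite{BGS} also characterizes the power of the basic SDP by a minion. That result is independent of the two above, and we neither use nor reprove it.

\smallskip\noindent\textbf{Organization of the paper.}
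Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:overview} explains the ideas and their sources. Theorems~\ref{thm:alg} and~\ref{thm:hard} are proved in Sections~\ref{sec:alg} and~\ref{sec:hard}, which can be read independently.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notations.}
Let $\B=\{-1,+1\}$ and $[k]=\{1,\dots,k\}$. The \emph{weight} of $x\in\B^k$ is its number of $+1$ entries. A predicate $P\subseteq\B^k$ is \emph{symmetric} if membership depends only on the weight. The standard basis of $\mathbb R^k$ is $e_1,\dots,e_k$. Implied constants may depend on the template.

\subsection{Templates, instances, and polymorphisms}

A \emph{Boolean promise template} $\Gamma$ is a finite set of pairs $(P,Q)$ with $P\subseteq Q\subseteq\B^k$, where $k$ may vary. A \emph{literal} is a variable, a negated variable, or a constant $\pm1$. An instance of $\fiPCSP(\Gamma)$ is a list of constraints, each consisting of a pair $(P,Q)\in\Gamma$ and a $k$-tuple of literals. An assignment satisfies the constraint \emph{strongly} if the value of the tuple lies in $P$, and \emph{weakly} if it lies in $Q$.

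A function $f:\B^L\to\B$ belongs to $\Pol(\Gamma)$ if, for each $(P,Q)\in\Gamma$, applying $f$ coordinatewise to any $L$ elements of $P$ gives an element of $Q$. The families $\MAJ$ and $\AT$ consist of the functions
\[
\operatorname{sgn}(x_1+x_2+\dots+x_L)\qquad\text{and}\qquad\operatorname{sgn}(x_1-x_2+\dots+x_L),
\]
respectively, for all odd $L$. These functions commute with negation. Hence negating the same coordinates in $P$ and $Q$ does not affect whether they are polymorphisms.

\subsection{The basic SDP}

A \emph{vector assignment} consists of a unit vector $\bv_0$ and a unit vector for each variable. A negated variable gets the negated vector, and the constants $\pm1$ get $\pm\bv_0$. The basic SDP is \emph{feasible} on an instance if some vector assignment has the following property. For each constraint, with pair $(P,Q)$ and literal vectors $\bv_1,\dots,\bv_k$, there is a random element $x$ of $P$ with
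\begin{equation}\label{eq:moments}
\ip{\bv_i}{\bv_0}=\E[x_i],\qquad \ip{\bv_i}{\bv_j}=\E[x_ix_j]\qquad(i,j\in[k]).
\end{equation}
Such an $x$ automatically respects constants and repeated variables, because $\bv_i=\pm\bv_0$ forces $x_i=\pm1$ and $\bv_i=\pm\bv_j$ forces $x_i=\pm x_j$. A \emph{gap instance} is a finite instance on which the basic SDP is feasible but no assignment weakly satisfies all the constraints.

\begin{theorem}[Raghavendra~\cite{Rag}]\label{thm:rag}
Assume the UGC, and suppose that $\fiPCSP(\Gamma)$ has a gap instance. Then there is $\delta>0$ such that, for every $\eps>0$, it is NP-hard to distinguish instances in which a $1-\eps$ fraction of the constraints can be strongly satisfied from instances in which no assignment weakly satisfies a $1-\delta$ fraction.
\end{theorem}

Raghavendra states his theorem for CSPs. The promise form above is the one used in~\cite{BGS,BCGPZ,GL}. It comes from his reduction for the weak predicates, with negations and constants absorbed into the predicates. In the completeness case the tuples are, up to small noise, samples from the distributions in~\eqref{eq:moments}, and so they lie in $P$.

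\subsection{Two classical facts}

\begin{fact}[Ville's theorem of the alternative; see~\cite{Schrijver}]\label{fact:ville}
Let $J$ and $Z\subseteq\mathbb Z^J$ be finite and nonempty. Either there is a rational probability vector $w$ on $J$ with $\ip wz\ge0$ for all $z\in Z$, or some sum of elements of $Z$, with repetitions allowed, is negative in every coordinate.
\end{fact}

This is the minimax theorem for the game with payoffs $z_i$, after clearing denominators.

\begin{fact}[Ramsey~\cite{Ramsey}]\label{fact:ramsey}
Let $n\le R$, and let $M$ be sufficiently large. For every two-coloring of the $n$-subsets of an $M$-element set, there is an $R$-subset all of whose $n$-subsets have the same color.
\end{fact}

\section{Overview of Techniques}\label{sec:overview}

\subsection{Robust algorithms}

Each tuple outside $Q$ gives a clause, which says that certain literals are not all $-1$. By linear programming duality, a weighted average of these literals is nonnegative on $P$ in the $\MAJ$ case, and constant on $P$ in the $\AT$ case. These hyperplanes were found by BGS. We derive both by one argument.

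We give each literal a score, equal to its SDP bias plus Gaussian noise at scale $t$, and round by the sign of the score. This is a variant of the rule of~\cite{CMM}. For $\MAJ$ the scale is small. For $\AT$ it is a random term of a geometric progression, as in~\cite{BGS} and, earlier, in Zwick's Horn-SAT algorithm~\cite{Zwick}.

The saving is in the analysis. If a clause fails, then the weighted sum $Y$ of its scores and any one summand $X$ satisfy $Y\le X\le0$. BGS truncate the Gaussians and split into cases, which costs logarithmic factors. We bound this event directly by the standard device of exponential tilting.

\subsection{Integrality gaps}

By Ramsey's theorem, after passing to a subset of the coordinates, the color of a sparse vector depends only on its sequence of nonzero entries. This is the ``spread'' idea of~\cite{MR}. BGS apply it to alternating sequences in order to handle one of their five families.

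We observe that alternating sequences are the increments of a walk on the hypercube. The Gram matrix of the increments depends only on how often each kind of step is taken. The colors depend, in addition, only on the starting point. Moving the starting point therefore changes the colors while preserving the Gram matrix, and this forces many tuples into $Q$. The local distributions to which we apply this are essentially those chosen by BGS.

\section{Robust Algorithms}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. Let the instance have $n$ variables and $m$ constraints. At most $\eps m$ constraints have $P=\emptyset$, and we ignore them.

\subsection{From constraints to clauses}

\begin{lemma}\label{lem:slab}
Let $\emptyset\ne P\subseteq Q\subseteq\B^k$ with $(-1,\dots,-1)\notin Q$, and suppose that $\MAJ$ or $\AT$ is contained in $\Pol(P,Q)$. There are a rational probability vector $w$ and rationals $-1<\alpha\le\beta\le1$ such that
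\[
\alpha\le\ip wx\le\beta\qquad\text{for all }x\in P.
\]
We can take $(\alpha,\beta)=(0,1)$ for $\MAJ$, and $\alpha=\beta$ for $\AT$.
\end{lemma}

\begin{proof}
Let $J$ be the set of coordinates in which some element of $P$ equals $+1$. It is nonempty because $(-1,\dots,-1)\notin P$. Fix $p\in P$. Put $Z=P$ for $\MAJ$, and $Z=\{x-x':x,x'\in P\}$ for $\AT$.

Suppose that a sum $z$ of elements of $Z$ is negative on $J$. Outside $J$ we have $p_i=-1$ and $z_i\le0$, so $p+2z$ is negative in every coordinate. But $p+2z$ is a sum (for $\MAJ$) or an alternating sum (for $\AT$) of an odd number of elements of $P$. Hence its sign vector $(-1,\dots,-1)$ lies in $Q$, a contradiction.

By Fact~\ref{fact:ville}, some rational probability vector $w$ supported in $J$ has $\ip wz\ge0$ on $Z$. This settles the $\MAJ$ case. For $\AT$ we have $Z=-Z$, so $\ip wx$ equals a constant $\alpha$ on $P$. Choosing $i$ with $w_i>0$ and $x\in P$ with $x_i=1$ shows that $\alpha>-1$.
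\end{proof}

For each constraint $(\ell_1,\dots,\ell_k)$ with pair $(P,Q)$, and each $a\in\B^k\setminus Q$, form the \emph{clause} $(-a_1\ell_1,\dots,-a_k\ell_k)$. A clause \emph{fails} if all its literals are $-1$. A constraint is weakly satisfied exactly when none of its clauses fails, and there are $O(m)$ clauses.

Attach to each clause the data $(w,\alpha,\beta)$ given by Lemma~\ref{lem:slab} for $(P,Q)$ with the $i$th coordinate multiplied by $-a_i$. These data are fixed in advance for each triple $(P,Q,a)$. In particular, all nonzero $w_i$ are $\Omega(1)$, and there is a constant $\eta>0$ with $\alpha\ge-1+2\eta$ for all clauses.

\subsection{The algorithm}

Under a vector assignment, the \emph{cost} of a clause with literal vectors $\bv_1,\dots,\bv_k$ is
\[
c=\max\{0,\ \ip{\bz-\alpha\bv_0}{\bz-\beta\bv_0}\},\qquad\text{where }\bz=\sum_iw_i\bv_i .
\]
View the promised assignment as a vector assignment in $\mathbb R^1$ with $\bv_0=1$. Every clause then costs at most $4$, and the clauses of strongly satisfied constraints cost $0$. So the minimum total cost is $O(\eps m)$.

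\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\begin{enumerate}
\item Find a vector assignment whose total cost is within $\eps m$ of the minimum.
\item For $\MAJ$, set $t=\sqrt\eps$. For $\AT$, choose $t$ uniformly from $\{1,2,4,\dots,2^L\}$, where $L=\lfloor\frac14\log_2\frac1\eps\rfloor$.
\item Sample a standard Gaussian vector $\bg$. The \emph{score} of a literal with vector $\mu\bv_0+\bu$, where $\bu\perp\bv_0$, is $\mu+t\ip\bg\bu$.
\item Set a variable to $+1$ if its score is positive, and to $-1$ otherwise.
\end{enumerate}}}
\medskip

Step~1 minimizes a convex piecewise linear function over the positive semidefinite matrices with unit diagonal. In the off-diagonal coordinates this set is bounded and contains a ball of radius $1/(n+1)$ around the identity. The ellipsoid method~\cite{GLS} therefore solves it in time polynomial in $n$, $m$ and $\log(1/\eps)$, and mixing in a little of the identity makes the output exactly feasible. As usual, we treat Gram factorization and Gaussian sampling as exact.

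Every literal with a positive score receives the value $+1$, including negated variables and constants. Thus a clause can fail only if all its scores are at most $0$.

\subsection{Analysis}

\begin{lemma}\label{lem:tilt}
Let $X$ and $Y$ be affine functions of a standard Gaussian vector $\bg$, and let $X$ have standard deviation $\tau>0$. For every $\lambda>0$,
\[
\Pr[Y\le X\le0]\le\frac{\E[e^{-\lambda Y}]}{\lambda\tau}.
\]
\end{lemma}

\begin{proof}
The probability is at most $\E[e^{-\lambda Y}e^{\lambda X}\mathbf 1_{X\le0}]$. Multiplying the density of $\bg$ by $e^{-\lambda Y}/\E[e^{-\lambda Y}]$ only translates it, as one sees by completing the square. Under the new law $X$ is still Gaussian with standard deviation $\tau$, so its density is at most $1/\tau$. The expectation is therefore at most $\E[e^{-\lambda Y}]\,\tau^{-1}\int_{-\infty}^0e^{\lambda x}\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
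The total cost is $O(\eps m)$, so only $O(\sqrt\eps\,m)$ clauses cost more than $\min\{\eta^2,\sqrt\eps\}$. We count these as failing. Fix any other clause. Let $c$ be its cost and $p(t)$ its failure probability at scale $t$.

Write $\bv_i=\mu_i\bv_0+\bu_i$ with $\bu_i\perp\bv_0$, and put $\nu=\sum_iw_i\mu_i$ and $s=\|\sum_iw_i\bu_i\|$. By the definition of the cost,
\begin{equation}\label{eq:cost}
s^2+(\nu-\alpha)(\nu-\beta)\le c .
\end{equation}
Since $\alpha\le\beta$, this gives $\nu\ge\alpha-\sqrt c\ge-1+\eta$. So we can fix $i$ with $w_i>0$ and $\mu_i\ge-1+\eta$. Put $\sigma=\|\bu_i\|=\sqrt{1-\mu_i^2}$. If $\sigma=0$, the $i$th score is $1$ and the clause never fails, so assume $\sigma>0$.

We have two estimates for $p(t)$. If $\mu_i<\frac12$, then $\sigma^2=(1+\mu_i)(1-\mu_i)\ge\eta/2$. If $\mu_i\ge\frac12$, then failure requires $t|\ip\bg{\bu_i}|\ge\frac12$, and Markov's inequality applies. Hence
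\begin{equation}\label{eq:small}
\sigma^2\ge\eta/2\qquad\text{or}\qquad p(t)\le2t\sigma\ \text{ for all }t>0 .
\end{equation}
Next, let $y_1,\dots,y_k$ be the scores, and set $X=w_iy_i$ and $Y=\sum_jw_jy_j$. Failure implies $Y\le X\le0$. Since $Y$ has mean $\nu$ and variance $t^2s^2$, Lemma~\ref{lem:tilt} gives
\begin{equation}\label{eq:large}
p(t)\le\frac{\exp(-\lambda\nu+\lambda^2t^2s^2/2)}{\lambda w_it\sigma}\qquad\text{for all }\lambda,t>0 .
\end{equation}

\noindent\textbf{Majority.}
Here $(\alpha,\beta)=(0,1)$, so~\eqref{eq:cost} gives $s^2-\nu\le c$. Take $\lambda=1/(t^2+c)$. The exponent in~\eqref{eq:large} is at most $\lambda(s^2-\nu)\le\lambda c\le1$, so $p(t)=O((t+c/t)/\sigma)$. In either alternative of~\eqref{eq:small}, we conclude that $p(t)=O(t+c/t)$. Summing over the clauses, the expected number of failures is $O(tm+\eps m/t)=O(\sqrt\eps\,m)$.

\smallskip\noindent\textbf{Alternating Threshold.}
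Here $\alpha=\beta$, so~\eqref{eq:cost} gives $s^2\le c\le\sqrt\eps$. As $t\le\eps^{-1/4}$, we have $ts\le1$, and~\eqref{eq:large} with $\lambda=1$ gives $p(t)=O(1/(t\sigma))$. As $t\ge1$ and $p(t)\le1$, either alternative of~\eqref{eq:small} gives $p(t)=O(t\sigma)$. Summing two geometric series,
\[
\sum_{j=0}^Lp(2^j)\le O(1)\sum_{j\in\mathbb Z}\min\Big\{2^j\sigma,\frac1{2^j\sigma}\Big\}=O(1).
\]
So the clause fails with probability $O(1/(L+1))$. The expected number of failures is $O(\sqrt\eps\,m+m/(L+1))=O(m/\log(1/\eps))$.
\end{proof}

\begin{remark}
The same rounding works for solutions of the basic SDP. If the vectors of a constraint satisfy~\eqref{eq:moments} for a random $x\in\B^k$, then each of its clauses costs at most $4\Pr[x\notin P]$.
\end{remark}

\section{Unique Games based Hardness}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}.

\subsection{Vector configurations from walks}

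Let $x$ be a random element of $P\subseteq\B^k$, with mean $\mu$ and covariance matrix $\Sigma$. Suppose that
\begin{equation}\label{eq:decomp}
\Sigma=\sum_{d\in D}c_d\,dd^T ,
\end{equation}
where the $c_d$ are positive rationals and $D$ is a set of nonzero vectors in $\{-1,0,1\}^k$, no two of them opposite. Form a graph on $\B^k$ by joining $y$ and $y'$ with an edge \emph{of type $d$} whenever $y-y'=\pm2d$ and $d\in D$. Call $a\in\B^k$ \emph{good} if its connected component contains an edge of every type. If $a$ is good, then so is $-a$.

\begin{lemma}\label{lem:walk}
In this setting, suppose that $\fiPCSP(P,Q)$ has no gap instance. Then there is a function $F:[-1,1]\times\B\to\B$, with $F(0,s)=s$ and $F(-1,s)=-1$ for both $s\in\B$, such that
\[
\big(F(\mu_1,a_1),\dots,F(\mu_k,a_k)\big)\in Q\qquad\text{for every good }a .
\]
\end{lemma}

\begin{proof}
\textbf{The walks.}
Choose a positive integer $N$ such that every $Nc_d$ is an even integer exceeding twice the number of edges, and put $R=\sum_dNc_d$. Let $a$ be good. Some walk from $a$ crosses each edge of its component exactly twice, and so uses each type a positive even number of times. By inserting trips back and forth along edges, we obtain a walk $a=y^0,y^1,\dots,y^R$ that uses each type $d$ exactly $Nc_d$ times. Its increments $d^t=(y^{t-1}-y^t)/2$ satisfy
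\begin{equation}\label{eq:gram}
\sum_{t=1}^Rd^t_id^t_j=N\Sigma_{ij}\qquad(i,j\in[k]).
\end{equation}
In particular, the sequence $d^1_i,\dots,d^R_i$ has exactly $N(1-\mu_i^2)$ nonzero terms. They record the successive flips of the $i$th coordinate, so they read $a_i,-a_i,a_i,\dots$.

\smallskip\noindent\textbf{The instance.}
Take orthonormal vectors $\bv_0,\bq_1,\dots,\bq_M$, with $M$ large. For $\theta\in\{\pm\mu_1,\dots,\pm\mu_k\}$, $s\in\B$, and a set $A=\{j_1<j_2<\cdots\}\subseteq[M]$ of size $N(1-\theta^2)$, define the unit vector
\[
\bv(\theta,s,A)=\theta\bv_0+\frac s{\sqrt N}\,(\bq_{j_1}-\bq_{j_2}+\bq_{j_3}-\cdots).
\]
This finite set of vectors is closed under negation. Regard its members as literals: $\pm\bv_0$ are the constants, and every other antipodal pair is a variable and its negation. Put a constraint on every $k$-tuple that satisfies~\eqref{eq:moments} for our $x$. The basic SDP is feasible by construction. As there is no gap instance, some assignment $f$ weakly satisfies all the constraints.

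\smallskip\noindent\textbf{The colors.}
Apply Fact~\ref{fact:ramsey} once for each pair $(\theta,s)$, passing to a subset each time. If $M$ is large enough, we obtain $H=\{h_1<\dots<h_R\}\subseteq[M]$ such that, for $A\subseteq H$, the value $f(\bv(\theta,s,A))$ depends only on $(\theta,s)$. Call it $F(\theta,s)$. Given a good $a$ and its walk, set
\[
\bv_i=\mu_i\bv_0+\frac1{\sqrt N}\sum_{t=1}^Rd^t_i\,\bq_{h_t}\qquad(i\in[k]).
\]
Then $\bv_i=\bv(\mu_i,a_i,A_i)$ for some $A_i\subseteq H$. Also $\ip{\bv_i}{\bv_0}=\mu_i$, and~\eqref{eq:gram} gives $\ip{\bv_i}{\bv_j}=\mu_i\mu_j+\Sigma_{ij}=\E[x_ix_j]$. So $(\bv_1,\dots,\bv_k)$ is a constraint, and $(F(\mu_i,a_i))_{i\in[k]}\in Q$.

Since $f$ respects constants and negation, we have $F(-1,s)=-1$ and $F(0,-s)=-F(0,s)$ wherever these values are defined. If $F(0,s)=-s$, replace $F(\theta,s)$ by $F(\theta,-s)$ throughout. This is allowed because the good points are closed under negation. The values of $F$ not yet defined can be chosen freely.
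\end{proof}

\subsection{Gap instances for symmetric predicates}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Theorem~\ref{thm:rag}, it suffices to show that a gap instance exists. Suppose that none does.

Let $S\subseteq T$ be the sets of weights occurring in $P$ and $Q$. Some weight in $S$ lies strictly between $0$ and $k$, since otherwise $\MAJ$ preserves $P$. Put $l=\min S$ and $l'=\max S$. After negating $P$ and $Q$ if necessary, we may assume $l+l'\le k$.

If the majority of $L$ elements of $P$ has weight $b>0$, then these elements contain more than $bL/2$ and at most $l'L$ entries $+1$. So every majority has weight less than $2l'$. As $\MAJ\not\subseteq\Pol(P,Q)$,
\begin{equation}\label{eq:missing}
\text{some $b\in\{0,\dots,k\}$ with $b<2l'$ is not in $T$.}
\end{equation}

We apply Lemma~\ref{lem:walk} to random elements of $P$ with rational probabilities whose coordinates beyond the first $r$ are $-1$. The resulting tuples of $Q$ are also $-1$ there, and $\Sigma$ vanishes outside its leading $r\times r$ block. We therefore describe only the first $r$ coordinates.

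\smallskip\noindent\textbf{Case 1: $l<l'$.}
Here $l'\ge2$, because $S=\{0,1\}$ contradicts~\eqref{eq:missing}. Let $r=\min\{k,2l'-1\}$, so that $l<r/2<l'\le r$. Some weight in $S$ lies strictly between $0$ and $r$. Indeed, we have seen this if $r=k$, and otherwise $l'$ is such a weight.

Pick a random weight in $S$ with mean $r/2$, giving each element of $S$ positive rational probability. Let $x\in\B^r$ be uniform of that weight. Then $\mu=0$, and $\Sigma$ has diagonal entries $1$ and a common off-diagonal entry $\rho$. We have $\rho<1$ because $x_1\ne x_2$ with positive probability. We have $1+(r-1)\rho>0$ because $\sum_ix_i$ has positive variance. With $\mathbf 1=e_1+\dots+e_r$,
\[
\Sigma=\begin{cases}
(1-\rho)\sum_ie_ie_i^T+\rho\,\mathbf 1\mathbf 1^T&\text{if }\rho\ge0,\\[3pt]
(1+(r-1)\rho)\sum_ie_ie_i^T+|\rho|\sum_{i<j}(e_i-e_j)(e_i-e_j)^T&\text{if }\rho<0.
\end{cases}
\]
After dropping a zero term if $\rho=0$, this has the form~\eqref{eq:decomp} with $e_1,\dots,e_r\in D$. The graph on $\B^r$ is then connected, so every $a$ is good. Since $F(0,s)=s$, Lemma~\ref{lem:walk} gives $\{0,\dots,r\}\subseteq T$. This contradicts~\eqref{eq:missing}.

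\smallskip\noindent\textbf{Case 2: $S=\{l\}$, where $1\le l\le k/2$.}
Now $\sum_ix_i$ is constant, so the rows of $\Sigma$ sum to zero, and
\[
\Sigma=\sum_{i<j}(-\Sigma_{ij})(e_i-e_j)(e_i-e_j)^T .
\]
If $\Sigma_{ij}<0$ for all $i<j\le r$, this has the form~\eqref{eq:decomp}. The edges exchange two unequal entries, so the component of $a\in\B^r$ consists of all its rearrangements. Hence every nonconstant $a$ is good. We use this twice.

First let $r=2l$, and let $x$ be uniform of weight $l$. Then $\mu=0$ and $\Sigma_{ij}=-1/(r-1)$ for $i\ne j$. Lemma~\ref{lem:walk} gives $\{1,\dots,2l-1\}\subseteq T$, and so $0\notin T$ by~\eqref{eq:missing}.

An alternating sum of an odd number of elements of $P$ has odd entries with total $2l-k$. Since $|2l-k|<k$, the entries do not all have the same sign. As $\AT\not\subseteq\Pol(P,Q)$, it follows that some $b$ with $0<b<k$ is not in $T$. By the previous paragraph, $b\ge2l$.

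Now let $r=b+1$. Choose $x_r$ uniformly from $\B$, and then choose $x_1,\dots,x_b$ uniformly subject to the total weight being $l$. Then $\mu_r=0$, and each $x_i$ with $i\le b$ equals $+1$ with probability
\[
q=\frac{2l-1}{2b}\in\Big[\frac1{2b},\frac12\Big).
\]
For distinct $i,j\le b$, symmetry and the zero row sums give
\[
\Sigma_{ir}=-\frac1b,\qquad (b-1)\Sigma_{ij}=\frac1b-4q(1-q)<\frac1b-2q\le0 .
\]
So $a=(1,\dots,1,-1)$ is good. The tuple that Lemma~\ref{lem:walk} places in $Q$ has its first $b$ entries equal to $F(2q-1,1)$ and all other entries equal to $-1$. Its weight is $0$ or $b$, and neither lies in $T$. This contradiction completes the proof.
\end{proof}

\section{Conclusion}

The algorithmic half of the BGS theorem rests on Lemma~\ref{lem:tilt}, and the hardness half on Lemma~\ref{lem:walk}. We leave two questions.

\begin{itemize}
\item BGS conjecture that Theorem~\ref{thm:hard} extends to templates with several symmetric pairs. Does a version of Lemma~\ref{lem:walk} with one function $F$ for all the pairs suffice to prove this?
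\item Our gap instances have the size of hypergraph Ramsey numbers. How small can they be made as a function of the arity?
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{BK} L.~Barto and M.~Kozik. Robustly solvable constraint satisfaction problems. \emph{SIAM J. Comput.} 45(4), 2016.

\bibitem{PEM} N.~Benedetto Proen\c ca, K.~I. Encz, and M.~Mastrolilli. Robust approximation and the arity barrier at width two. arXiv:2609.37417, 2026.

\bibitem{BCGPZ} J.~Brakensiek, L.~Ciardo, V.~Guruswami, A.~Potechin, and S.~\v Zivn\'y. New algorithms and hardness results for robust satisfiability of (promise) CSPs. \emph{SODA}, 2026. arXiv:2602.10368.

\bibitem{BG} J.~Brakensiek and V.~Guruswami. Promise constraint satisfaction: algebraic structure and a symmetric Boolean dichotomy. \emph{SIAM J. Comput.} 50(6), 2021.

\bibitem{BGS} J.~Brakensiek, V.~Guruswami, and S.~Sandeep. SDPs and robust satisfiability of promise CSP. \emph{Discrete Analysis} 2025:14. arXiv:2211.08373.

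\bibitem{CMM} M.~Charikar, K.~Makarychev, and Y.~Makarychev. Near-optimal algorithms for maximum constraint satisfaction problems. \emph{ACM Trans. Algorithms} 5(3), 2009.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Second edition, Springer, 1993.

\bibitem{GL} V.~Guruswami and S.~Li. Multivariate reverse hypercontractivity on the sphere and robust hardness of promise CSPs. arXiv:2612.25490, 2026.

\bibitem{Khot} S.~Khot. On the power of unique 2-prover 1-round games. \emph{STOC}, 2002.

\bibitem{KKMO} S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.} 37(1), 2007.

\bibitem{MR} J.~Matou\v sek and V.~R\"odl. On Ramsey sets in spheres. \emph{J. Combin. Theory Ser. A} 70(1), 1995.

\bibitem{MOO} E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171(1), 2010.

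\bibitem{UGT} OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, September 2026.

\bibitem{Rag} P.~Raghavendra. Optimal algorithms and inapproximability results for every CSP? \emph{STOC}, 2008.

\bibitem{Ramsey} F.~P. Ramsey. On a problem of formal logic. \emph{Proc. London Math. Soc.} (2) 30, 1930.

\bibitem{Schrijver} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Zwick} U.~Zwick. Finding almost-satisfying assignments. \emph{STOC}, 1998.

\end{thebibliography}

\end{document}
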